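\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}

\begin{document}
\title[A norm equality as a diametral property]{The norm equality $\|\Id-T\|=\|\Id+T\|$ is a diametral diameter two property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, by means of convex combinations of slices, the Banach spaces on which $\|\Id+\omega T\|=\|\Id+T\|$ for all rank one operators $T$. These spaces were introduced by Kadets, Mart\'in and Mer\'i in Indiana Univ. Math. J. \textbf{56} (2007). We show that the equality extends to all operators that do not fix a copy of $\ell_1$, and that the admissible scalars $\omega$ can form any closed subgroup of the circle.
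\end{abstract}

\maketitle

\section{Introduction}

In 1963 Daugavet \cite{Daug} discovered that every compact operator $T$ on $C[0,1]$ satisfies
\begin{equation}\label{eq-DE}
\|\Id+T\|=1+\|T\|.
\end{equation}
Following \cite{KSSW}, one says that a Banach space has the \emph{Daugavet property} when \eqref{eq-DE} is true for all of its rank one operators.

The theory of these spaces rests on two facts. First, the property can be read off from the slices of the unit ball \cite{KSSW}. Second, the equation spreads from rank one operators to weakly compact ones \cite{KSSW}, and further to all operators that do not \emph{fix a copy of $\ell_1$} \cite{Shvid}, that is, are not bounded below on any subspace isomorphic to $\ell_1$.

Below, $X$ is a non-zero Banach space over $\K=\mathbb R$ or $\mathbb C$, with unit ball $B_X$ and unit sphere $S_X$, and $\T$ is the group of scalars of modulus one. A \emph{slice} is a non-empty set of the form $\{y\in B_X\colon \Real f(y)>c\}$ with $f\in X^*$ and $c\in\mathbb R$. In particular, $B_X$ is a slice. A \emph{convex combination of slices} is a set $\lambda_1S_1+\dots+\lambda_nS_n$, where the $S_i$ are slices, $\lambda_i>0$ and $\sum_i\lambda_i=1$. We need two of the so-called diametral properties.

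\begin{definition}[\cite{IvaKad,BLR18}]
The space $X$ has the \emph{diametral local diameter two property} (DLD2P) if $\sup_{z\in S}\|y-z\|=2$ whenever $S$ is a slice and $y\in S\cap S_X$.
\end{definition}

By \cite{IvaKad}, this happens exactly when $\|\Id-P\|\ge2$ for all rank one projections $P$.

\begin{definition}[\cite{BLR18}]
The space $X$ has the \emph{diametral strong diameter two property} (DSD2P) if $\sup_{z\in C}\|y-z\|=1+\|y\|$ whenever $C$ is a convex combination of slices and $y\in C$.
\end{definition}

Kadets \cite{Kad} proved that the DSD2P coincides with the Daugavet property. The points of $C$ inside the ball are essential here: if only $y\in C\cap S_X$ are tested, one gets a strictly weaker property, called the restricted DSD2P in \cite{MPR}.

Kadets, Mart\'in and Mer\'i \cite{KMM} asked which other norm equalities for rank one operators define interesting classes of spaces. Most of the natural candidates turned out to give the Daugavet property again; see \cite{Lang} for recent work on equalities involving $T^2$. The following family is an exception.

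\begin{definition}
Let $\Omega(X)$ be the set of those $\omega\in\T$ for which
\begin{equation}\label{eq-KMM}
\|\Id+\omega T\|=\|\Id+T\|
\end{equation}
for every rank one operator $T$ on $X$.
\end{definition}

The set $\Omega(X)$ is a closed subgroup of $\T$. It is all of $\T$ for spaces with the Daugavet property, but also for $C[0,1]\oplus_2C[0,1]$, which fails that property. If $\Omega(X)\ne\{1\}$, then $B_X$ has no small slices, so $X$ fails the Radon--Nikod\'ym property. These results are from \cite{KMM}. Moreover, $-1\in\Omega(X)$ implies the DLD2P, since then $\|\Id-P\|=\|\Id+P\|\ge2$ for every rank one projection $P$.

The problem of describing the spaces that satisfy \eqref{eq-KMM} was left open by \cite{KMM}. We split it into four questions. To our knowledge none of them has been answered.
\begin{enumerate}[(i)]
\item Which geometric property of $B_X$ corresponds to \eqref{eq-KMM}?
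\item Does \eqref{eq-KMM} spread beyond rank one, say to compact operators?
\item Does the property depend on $\omega\ne1$? Which groups $\Omega(X)$ occur?
\item Is the condition $-1\in\Omega(X)$ just the DLD2P?
\end{enumerate}

The purpose of this paper is to answer all four. We prove that $\omega\in\Omega(X)$ if and only if
\[
\sup_{z\in C}\|y+\omega z\|\ge2\|y\|
\]
for every convex combination of slices $C$ and every $y\in C$. So the equality $\|\Id-T\|=\|\Id+T\|$ is the DSD2P with $1+\|y\|$ replaced by $2\|y\|$. Every other convex combination of these two quantities still gives the Daugavet property, which sharpens the theorem of \cite{Kad}. We also prove that \eqref{eq-KMM} spreads to all operators that do not fix a copy of $\ell_1$; in particular, $\Omega(X)\ne\{1\}$ forces $X$ to contain $\ell_1$. In the last section we show that every closed subgroup of $\T$ occurs as $\Omega(X)$, and that the answer to (iv) is negative.

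The passage from slices to operators uses the idea of \cite{Kad}. A convex combination of two slices contains a ball, so the diametral hypothesis can be applied to a shrunken copy of an arbitrary vector. One then discards one of the two summands and returns to the original scale. In \cite{Kad} the last step relies on having almost equality in the triangle inequality. This is not available for the bound $2\|y\|$. We compensate by shrinking a vector that sharply exposes a prescribed extreme point of $B_{X^*}$, and by adapting the weights of the two slices to that vector.

\section{The main result}

Throughout this section we fix $\omega\in\T$ and $s\in[0,1]$ and study the inequality
\begin{equation}\label{eq-op}
\|\omega\Id+T\|-1\ge\|s\Id+T\|-s.
\end{equation}
For $s=0$ it is a form of \eqref{eq-DE}, and for $s=1$ it will give \eqref{eq-KMM}. We begin with an additive substitute for the norm of a rank one perturbation of the identity.

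\begin{definition}
For $x\in X$, $f\in X^*$ and $c\in\K$ put
\[
M_c(x,f)=\sup_{y\in B_X}\bigl(\|x+cy\|+\Real f(y)\bigr).
\]
\end{definition}

The counterpart of \eqref{eq-op} is the condition
\begin{equation}\label{eq-M}
M_\omega(x,f)-1\ge M_s(x,f)-s\qquad\text{for all }x\in X,\ f\in X^*.
\end{equation}
In the proof of the first lemma we add large multiples of norming elements, a device that goes back to \cite[Lemma 2.1]{IvaKad}.

\begin{lemma}\label{lem-additive}
If \eqref{eq-op} holds for all rank one operators, then \eqref{eq-M} holds.
\end{lemma}

\begin{proof}
Fix $x$ and $f$, and put $m=M_\omega(x,f)\ge0$. By convexity, the supremum defining $M_s(x,f)$ may be taken over $S_X$. Let $y_0\in S_X$. Choose $u\in S_X$ with $x+sy_0=\|x+sy_0\|u$, and $\varphi_0,g\in S_{X^*}$ with $\varphi_0(u)=g(y_0)=1$. For large $t$ define a rank one operator by
\[
T_ty=t^{-1}f_t(y)\,x_t,\qquad\text{where } x_t=x+tu,\quad f_t=f+tg.
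\]
Since $\varphi_0(T_ty_0)=t^{-1}(t+f(y_0))(t+\varphi_0(x))$, we have
\begin{equation}\label{eq-low}
\|s\Id+T_t\|\ge\Real\varphi_0(sy_0+T_ty_0)=t+\|x+sy_0\|+\Real f(y_0)+O(1/t).
\end{equation}

Next we estimate $|\varphi(\omega y+T_ty)|$ for $y\in B_X$ and $\varphi\in B_{X^*}$. Multiplying $y$ and $\varphi$ by unimodular scalars, we may assume that $A=\varphi(x_t)$ and $B=f_t(y)$ are non-negative. Put $\zeta=\omega\varphi(y)$ and $\rho=m-\Real\zeta$. Then $|\rho|\le m+1$ and
\[
0\le A+B\le2t+\Real\varphi(x)+\Real f(y)\le2t+\rho.
\]
Hence $AB/t\le(A+B)^2/(4t)\le t+\rho+\rho^2/(4t)$. So the real part of $\varphi(\omega y+T_ty)=\zeta+AB/t$ lies between $-1$ and
\[
R_t=t+m+\frac{(m+1)^2}{4t},
\]
while its imaginary part has modulus at most $1$. For $t\ge1$ this gives
\begin{equation}\label{eq-up}
\|\omega\Id+T_t\|\le\sqrt{R_t^2+1}=t+m+O(1/t).
\end{equation}
Insert \eqref{eq-low} and \eqref{eq-up} into \eqref{eq-op} and let $t\to\infty$. We obtain $m-1\ge\|x+sy_0\|+\Real f(y_0)-s$, as required.
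\end{proof}

The next lemma is a quantitative form of Choquet's classical lemma on slices at an extreme point. We shall apply it to $B_{X^*}$ and to $B_{X^{**}}$ with their weak$^*$ topologies. There $h$ belongs to $X$ or to $X^*$, respectively, and $m=\|h\|$.

\begin{lemma}\label{lem-sharp}
Let $K$ be a compact convex subset of a Hausdorff locally convex space, $e$ an extreme point of $K$, $V$ an open neighbourhood of $e$, and $0<\eps<R$. Then there is a continuous linear functional $h$ such that, with $m=\sup_K\Real h$,
\[
m-\Real h(e)<\eps\qquad\text{and}\qquad m-\Real h(k)\ge R\quad\text{for all }k\in K\setminus V.
\]
\end{lemma}

\begin{proof}
If $K\subset V$, take $h=0$. Otherwise let $D$ be the closed convex hull of $K\setminus V$. By Milman's theorem the extreme points of $D$ lie in $K\setminus V$, so $e\notin D$. Put $t=\eps/R$. Being extreme, $e$ does not belong to the compact convex set $(1-t)K+tD$. Thus some $h$ satisfies $\Real h(e)>(1-t)m+tm'$, where $m'=\sup_D\Real h$. In other words,
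\[
0\le m-\Real h(e)<t(m-m').
\]
It remains to normalize $h$ so that $m-m'=R$.
\end{proof}

We shall often use that, by the Krein--Milman theorem, for every $x\in X$ there is an extreme point $\varphi$ of $B_{X^*}$ with $\varphi(x)=\|x\|$. The first paragraph of the following proof is the usual argument for Bourgain's lemma \cite[Lemma II.1]{GGMS}.

\begin{lemma}\label{lem-move}
Assume \eqref{eq-M}. Let $C=\sum_{i=1}^n\lambda_iU_i$ be a convex combination of relatively weakly open subsets of $B_X$, and let $y\in C$. Let $\varphi$ be an extreme point of $B_{X^*}$, $V$ a weak$^*$ open neighbourhood of $\varphi$, and $\eps>0$. Then there are $z\in C$ and an extreme point $\psi$ of $B_{X^*}$ such that $\psi\in V$ and
\[
\Real\omega\psi(z)>1-s+s\Real\varphi(y)-\eps.
\]
\end{lemma}

\begin{proof}
We may assume that $\eps<1$. Write $y=\sum_i\lambda_iy_i$ with $y_i\in U_i$, and $U_i=B_X\cap\widetilde U_i$ with $\widetilde U_i$ weak$^*$ open in $X^{**}$. By the Krein--Milman theorem, $\widetilde U_i$ contains a convex combination $\sum_j\mu_{ij}e_{ij}$ of extreme points of $B_{X^{**}}$ whose value at $\varphi$ differs from $\varphi(y_i)$ by less than $\eps/4$. Choose weak$^*$ open neighbourhoods $W_{ij}$ of $e_{ij}$ with $\sum_j\mu_{ij}W_{ij}\subset\widetilde U_i$. Enumerate the pairs $(i,j)$ by $k=1,\dots,p$, and write $\nu_k=\lambda_i\mu_{ij}>0$. Then $\sum_k\nu_k=1$,
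\begin{equation}\label{eq-W}
\sum_k\nu_k(W_k\cap B_X)\subset C\qquad\text{and}\qquad\sum_k\nu_k\Real e_k(\varphi)>\Real\varphi(y)-\frac\eps4.
\end{equation}

Lemma \ref{lem-sharp} provides $x\in X$ and $f_1,\dots,f_p\in X^*$ such that
\begin{align*}
\|x\|-\Real\varphi(x)&<\frac\eps4, & \|x\|-\Real\psi(x)&\ge3\quad\text{for }\psi\in B_{X^*}\setminus V,\\
\|f_k\|-\Real e_k(f_k)&<\frac\eps{4p}, & \|f_k\|-\Real f_k(v)&\ge3\quad\text{for }v\in B_X\setminus W_k.
\end{align*}
For scalars $c_1,\dots,c_p$ put
\[
\Phi(c_1,\dots,c_p)=\sup_{z_1,\dots,z_p\in B_X}\Bigl(\Bigl\|x+\sum_k\nu_kc_kz_k\Bigr\|+\sum_k\Real f_k(z_k)\Bigr).
\]
If all the variables except $z_k$ are frozen, the supremum over $z_k$ equals
\[
\nu_kM_{c_k}(x'/\nu_k,f_k/\nu_k)+\sum_{j\ne k}\Real f_j(z_j),\qquad\text{where } x'=x+\sum_{j\ne k}\nu_jc_jz_j.
\]
So, by \eqref{eq-M}, changing $c_k$ from $s$ to $\omega$ increases $\Phi$ by at least $\nu_k(1-s)$. Doing this for each $k$ in turn, we get
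\begin{align*}
\Phi(\omega,\dots,\omega)&\ge1-s+\Phi(s,\dots,s)\\
&\ge1-s+\Real\varphi(x)+\sum_k\|s\nu_k\varphi+f_k\|\\
&\ge1-s+\Real\varphi(x)+\sum_k\Real e_k(s\nu_k\varphi+f_k)\\
&>1-s+s\Real\varphi(y)-\eps+\|x\|+\sum_k\|f_k\|.
\end{align*}
Choose $z_1,\dots,z_p\in B_X$ at which the expression defining $\Phi(\omega,\dots,\omega)$ exceeds the last number. Put $z=\sum_k\nu_kz_k$, and take an extreme point $\psi$ of $B_{X^*}$ with $\psi(x+\omega z)=\|x+\omega z\|$. Then
\begin{multline*}
\Real\omega\psi(z)>1-s+s\Real\varphi(y)-\eps\\
+\bigl(\|x\|-\Real\psi(x)\bigr)+\sum_k\bigl(\|f_k\|-\Real f_k(z_k)\bigr).
\end{multline*}
The terms in brackets are non-negative, which gives the desired inequality. Moreover, their sum is less than $2s+\eps<3$. Hence $\psi\in V$ and $z_k\in W_k$ for all $k$, and so $z\in C$ by \eqref{eq-W}.
\end{proof}

\begin{theorem}\label{thm-main}
Let $\omega\in\T$ and $s\in[0,1]$. The following conditions on a Banach space $X$ are equivalent.
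\begin{enumerate}[\rm(a)]
\item Inequality \eqref{eq-op} holds for every rank one operator on $X$.
\item For every convex combination $C$ of slices of $B_X$, every $y\in C$ and every $\delta>0$ there is $z\in C$ with
\[
\|y+\omega z\|>1-s+(1+s)\|y\|-\delta.
\]
\item Condition \eqref{eq-M} holds.
\item Inequality \eqref{eq-op} holds for every bounded operator on $X$ that does not fix a copy of $\ell_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (d)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(c) is Lemma \ref{lem-additive}.

(c)$\Rightarrow$(b). Take an extreme point $\varphi$ of $B_{X^*}$ with $\varphi(y)=\|y\|$. Apply Lemma \ref{lem-move} with $V=\{\psi\colon\Real\psi(y)>\|y\|-\delta/2\}$ and $\eps=\delta/2$. The resulting $z$ and $\psi$ satisfy
\[
\|y+\omega z\|\ge\Real\psi(y)+\Real\omega\psi(z)>1-s+(1+s)\|y\|-\delta.
\]

(b)$\Rightarrow$(a). Let $T$ have rank one, and let $y\in B_X$ and $0<\eps<1$. Take an extreme point $\varphi$ of $B_{X^*}$ with $\varphi(sy+Ty)=\|sy+Ty\|$. Consider
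\begin{align*}
S&=\{v\in B_X\colon\Real\varphi(Tv)>\Real\varphi(Ty)-\eps\},\\
V&=\{\psi\in X^*\colon|\psi(y)-\varphi(y)|<\eps,\ \|T^*\psi-T^*\varphi\|<\eps\}.
\end{align*}
The set $S$ is a slice containing $y$, and $V$ is weak$^*$ open because $T$ has rank one. By Lemma \ref{lem-sharp} there is $x\in X$ with
\[
\|x\|-\Real\varphi(x)<\eps\qquad\text{and}\qquad\|x\|-\Real\psi(x)\ge7\quad\text{for }\psi\in B_{X^*}\setminus V.
\]
Put $r=1/(1+\|x\|)$ and
\[
C=rS+(1-r)B_X
\]
(so $C=S$ if $x=0$). This set contains the ball with centre $ry$ and radius $1-r=r\|x\|$. In particular, $r(x+y)\in C$. By (b) with $\delta=r\eps$, there are $v\in S$ and $b\in B_X$ such that
\[
\bigl\|r(x+y)+\omega rv+\omega(1-r)b\bigr\|>1-s+(1+s)r\|x+y\|-r\eps.
\]
Remove the term containing $b$ by the triangle inequality and divide by $r$. Since $\|x+y\|>\|x\|+\Real\varphi(y)-\eps$, we get
\begin{align*}
\|x+y+\omega v\|&>1-s-s\|x\|+(1+s)\|x+y\|-\eps\\
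&>\|x\|+1-s+(1+s)\Real\varphi(y)-3\eps.
\end{align*}
Choose $\psi\in B_{X^*}$ with $\psi(x+y+\omega v)=\|x+y+\omega v\|$. Then
\begin{equation}\label{eq-pin}
\Real\omega\psi(v)>1-s+(1+s)\Real\varphi(y)-\Real\psi(y)-3\eps+\bigl(\|x\|-\Real\psi(x)\bigr).
\end{equation}
It follows that $\|x\|-\Real\psi(x)<5+2s\le7$, so $\psi\in V$. Now \eqref{eq-pin} yields
\[
\Real\omega\psi(v)>1-s+s\Real\varphi(y)-4\eps.
\]
Also $\Real\psi(Tv)>\Real\varphi(Tv)-\eps>\Real\varphi(Ty)-2\eps$. Adding the two inequalities, we obtain
\[
\|\omega\Id+T\|\ge\Real\psi(\omega v+Tv)>1-s+\|sy+Ty\|-6\eps.
\]
As $y$ and $\eps$ were arbitrary, \eqref{eq-op} follows.

(c)$\Rightarrow$(d). Suppose that \eqref{eq-op} fails for a bounded operator $T$. Then there are $y\in B_X$ and $\eta>0$ for which the set
\[
G=\{\psi\in B_{X^*}\colon\Real\psi(sy+Ty)>\|\omega\Id+T\|-1+s+3\eta\}
\]
contains an extreme point of $B_{X^*}$. Call a relatively weak$^*$ open subset of $G$ \emph{admissible} if it contains an extreme point of $B_{X^*}$. We claim that for any admissible sets $V_1,\dots,V_p$ there is $z\in B_X$ such that, with $d=T(y-z)$, all the sets
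\begin{equation}\label{eq-split}
\{\psi\in V_j\colon\Real\psi(d)<\eta\},\qquad\{\psi\in V_j\colon\Real\psi(d)>2\eta\}\qquad(j=1,\dots,p)
\end{equation}
are admissible.

To prove this, choose extreme points $\varphi_j\in V_j$ and put
\[
U_0=\{v\in B_X\colon|\varphi_j(Ty-Tv)|<\eta\text{ and }|\varphi_j(y-v)|<\eta/3\text{ for all }j\}.
\]
Suppose that a non-empty relatively weakly open set $U_{j-1}\subset U_0$ has been defined. Apply Lemma \ref{lem-move} to $C=U_{j-1}$, any point of this set, the functional $\varphi_j$ and $\eps=\eta/3$, with a sufficiently small neighbourhood of $\varphi_j$. We get an extreme point $\psi_j\in V_j$ with $|\psi_j(y)-\varphi_j(y)|<\eta/3$ for which the relatively weakly open set
\[
U_j=\{v\in U_{j-1}\colon\Real\omega\psi_j(v)>1-s+s\Real\psi_j(y)-\eta\}
\]
is non-empty. After $p$ steps take $z\in U_p$. Since $z\in U_0$, the first set in \eqref{eq-split} contains $\varphi_j$. Since $z\in U_j$ and $\psi_j\in G$,
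\begin{align*}
\|\omega\Id+T\|&\ge\Real\psi_j(\omega z+Tz)\\
&>1-s-\eta+\Real\psi_j(sy+Ty)-\Real\psi_j(d)\\
&>\|\omega\Id+T\|+2\eta-\Real\psi_j(d).
\end{align*}
So the second set in \eqref{eq-split} contains $\psi_j$, and the claim is proved.

Start with $G$ and apply the claim repeatedly, each time to all the sets produced at the previous step. This gives $z_n\in B_X$ and $d_n=T(y-z_n)$. By weak$^*$ compactness, for every $A\subset\mathbb N$ there is $\psi\in B_{X^*}$ with $\Real\psi(d_n)\ge2\eta$ for $n\in A$ and $\Real\psi(d_n)\le\eta$ for $n\notin A$. Hence the bounded sequence $(d_n)$ has no weakly Cauchy subsequence. By Rosenthal's theorem \cite{Ros} (see \cite{Dor} for complex scalars), such a sequence has a subsequence $(d_{n_k})$ equivalent to the unit vector basis of $\ell_1$. The bounded sequence $(y-z_{n_k})$ is then equivalent to this basis too, and $T$ is bounded below on its closed linear span. Thus $T$ fixes a copy of $\ell_1$.
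\end{proof}

The case $s=1$ answers questions (i) and (ii).

\begin{corollary}\label{cor-KMM}
For $\omega\in\T$ the following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $\omega\in\Omega(X)$.
\item $\sup_{z\in C}\|y+\omega z\|\ge2\|y\|$ for every convex combination $C$ of slices of $B_X$ and every $y\in C$.
\item $M_\omega(x,f)\ge M_1(x,f)$ for all $x\in X$ and $f\in X^*$.
\item $\|\Id+\omega T\|=\|\Id+T\|$ for every bounded operator $T$ on $X$ that does not fix a copy of $\ell_1$.
\end{enumerate}
In particular, these conditions imply \eqref{eq-KMM} for all weakly compact operators. If $\Omega(X)\ne\{1\}$, then $X$ contains a copy of $\ell_1$.
\end{corollary}

\begin{proof}
Let $\mathcal T$ be either the class of rank one operators or the class of operators that do not fix a copy of $\ell_1$. Both are stable under multiplication by unimodular scalars. Hence
\[
H=\{\zeta\in\T\colon\|\zeta\Id+T\|\ge\|\Id+T\|\text{ for all }T\in\mathcal T\}
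\]
is closed under multiplication. A closed subsemigroup of $\T$ is a group, so $\omega\in H$ implies $\overline\omega\in H$, and then
\[
\|\Id+T\|\le\|\overline\omega\Id+T\|=\|\Id+\omega T\|\le\|\omega\Id+\omega T\|=\|\Id+T\|
\]
for all $T\in\mathcal T$. Conversely, \eqref{eq-KMM} applied to $\overline\omega T$ gives $\omega\in H$. So (1)--(4) are conditions (a)--(d) of Theorem \ref{thm-main} with $s=1$. Finally, if $X$ contains no copy of $\ell_1$, then (4) applies to $T=\Id$ and gives $|1+\omega|=2$, that is, $\omega=1$.
\end{proof}

The remaining values of $s$ lead back to the Daugavet property. For $s=0$ the next corollary is the theorem of \cite{Kad}. It fails for $s=1$, as $C[0,1]\oplus_2C[0,1]$ shows.

\begin{corollary}
Let $0\le s<1$. Then $X$ has the Daugavet property if and only if
\[
\sup_{z\in C}\|y-z\|\ge(1-s)(1+\|y\|)+2s\|y\|
\]
for every convex combination $C$ of slices of $B_X$ and every $y\in C$.
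\end{corollary}

\begin{proof}
By Theorem \ref{thm-main} with $\omega=-1$, the stated condition means that
\[
\|\Id-T\|-1\ge\|s\Id+T\|-s
\]
for all rank one $T$. The Daugavet property implies this, since the right-hand side is at most $\|T\|$. For $s=0$ the converse is clear. For $s>0$, apply the inequality to $-T/t$ to get
\[
\|t\Id+T\|-t\ge\|st\Id-T\|-st\qquad(t>0).
\]
By iteration, $\|\Id+T\|-1\ge\|s^n\Id+(-1)^nT\|-s^n$ for every $n$, and the right-hand side tends to $\|T\|$.
\end{proof}

\section{Two examples}

Both examples are obtained by enlarging a finite-dimensional space step by step, so that prescribed vectors become averages of distant ones. This scheme is familiar from \cite{BR,KW}; see \cite{Hamad} for a recent inductive construction of Daugavet spaces. What we have to add is a way of keeping the norms $\|\alpha\Id+\beta T\|$ unchanged for one fixed operator $T$.

Let $\mathcal A$ be the two-dimensional algebra of expressions $\alpha+\beta\tau$, where $\alpha,\beta\in\K$ and $\tau^2=0$. Let $\Sigma\subset\mathcal A$ be a compact absolutely convex set that contains $1$ and $\tau/2$ and is closed under multiplication. It is the unit ball of a norm $\|\cdot\|_\Sigma$. Since $\Sigma$ is bounded and contains the powers of its elements, $|\alpha|\le1$ for all $\alpha+\beta\tau\in\Sigma$. In particular, $\|1\|_\Sigma=1$.

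\begin{definition}
A \emph{$\Sigma$-space} is a finite-dimensional normed space $E$ with a rank one operator $T$ such that $T^2=0$ and $\|\alpha\Id+\beta T\|\le1$ for all $\alpha+\beta\tau\in\Sigma$. An \emph{extension} of $(E,T)$ is a $\Sigma$-space $(E',T')$ that contains $E$ isometrically and satisfies $T'|_E=T$.
\end{definition}

\begin{lemma}\label{lem-ext}
Let $(E,T)$ be a $\Sigma$-space, $y\in B_E$, $\varphi\in B_{E^*}$, and let $c$ be a scalar with $|c|\le2$. Suppose that
\begin{equation}\label{eq-comp}
|\varphi(\alpha y+\beta Ty)+c\alpha|\le1\qquad\text{for all }\alpha+\beta\tau\in\Sigma.
\end{equation}
Then for every $N\ge2$ there are an extension $(E',T')$, vectors $y_1,\dots,y_N\in B_{E'}$ and functionals $\varphi_1,\dots,\varphi_N$ on $E'$ extending $\varphi$ such that
\[
y=\frac1N\sum_{i=1}^Ny_i,\qquad\|\varphi_i\|\le1+\frac2N,\qquad\varphi_i(y_i)=\varphi(y)+c-\frac cN.
\]
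\end{lemma}

\begin{proof}
Define $d_1,\dots,d_N\in\K^N$ by $d_i(j)=\delta_{ij}-1/N$, and let $F$ be their linear span. Note that $\sum_id_i=0$. Put $E'=E\oplus F$, $y_i=y+d_i$, and
\[
T'(x+d)=Tx,\qquad\varphi_i(x+d)=\varphi(x)+c\,d(i)\qquad(x\in E,\ d\in F).
\]
Let $B'$ be the convex hull of $B_E$ and of the vectors
\begin{equation}\label{eq-gen}
(\alpha\Id+\beta T')y_i=\alpha y+\beta Ty+\alpha d_i\qquad(\alpha+\beta\tau\in\Sigma,\ 1\le i\le N).
\end{equation}
The set $B'$ is compact and absolutely convex, contains each $y_i$, and spans $E'$. We take it as the unit ball of $E'$. The natural projection onto $E$ maps $B'$ into $B_E$, so the norm of $E$ is preserved. Since $\Sigma$ is closed under multiplication, $\alpha\Id+\beta T'$ maps $B'$ into itself whenever $\alpha+\beta\tau\in\Sigma$. Thus $(E',T')$ is an extension.

The value of $\varphi_j$ at the vector \eqref{eq-gen} is
\[
\varphi(\alpha y+\beta Ty)+c\alpha\delta_{ij}-c\alpha/N.
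\]
Its modulus is at most $1+2/N$. For $i=j$ this follows from \eqref{eq-comp}, and for $i\ne j$ from $\|\alpha y+\beta Ty\|\le1$. Hence $\|\varphi_j\|\le1+2/N$. The other assertions are immediate.
\end{proof}

We use the lemma as follows. Let $E_0=(\mathcal A,\|\cdot\|_\Sigma)$, with $T$ the multiplication by $\tau$; this is a $\Sigma$-space. We build a chain of extensions $E_0\subset E_1\subset\dots$, attaching to each $E_n$ a countable list of tasks. Fix a surjection $m\mapsto(p(m),q(m))$ from the non-negative integers onto the pairs of non-negative integers, with $p(m)\le m$. The space $E_{m+1}$ is obtained from $E_m$ by one application of Lemma \ref{lem-ext}, chosen according to the $q(m)$-th task of $E_{p(m)}$.

Let $X$ be the completion of $\bigcup_nE_n$. It is separable, and $T$ extends to a rank one operator on $X$ with
\begin{equation}\label{eq-iso}
\|\alpha\Id+\beta T\|=\|\alpha+\beta\tau\|_\Sigma\qquad(\alpha,\beta\in\K).
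\end{equation}
Here the upper estimate holds in every $E_n$, and the lower one follows by evaluating at $1\in E_0$.

\begin{theorem}\label{thm-group}
For every closed subgroup $G$ of $\T$ there is a separable Banach space $X$ with $\Omega(X)=G$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the closed absolutely convex hull of
\[
1,\qquad\frac\tau2,\qquad\frac{1+g\tau}2\quad(g\in G).
\]
It is closed under multiplication, because $\frac\tau2(\alpha+\beta\tau)=\alpha\frac\tau2$ and
\begin{equation}\label{eq-prod}
\frac{1+g\tau}2\cdot\frac{1+h\tau}2=\frac12\cdot\frac{1+g\tau}2+\frac h2\cdot\frac\tau2.
\end{equation}
For $\omega\in G$, the linear map $\alpha+\beta\tau\mapsto\overline\omega\alpha+\beta\tau$ sends each generator to a unimodular multiple of a generator. So it maps $\Sigma$ into $\Sigma$.

The tasks of $E_n$ are the quadruples $(x,y,\omega,N)$, where $N\ge2$ and $x$, $y$, $\omega$ run through countable dense subsets of $E_n$, $B_{E_n}$, $G$, respectively. To treat such a task in $E_m$, choose $\varphi\in B_{E_m^*}$ with $\varphi(x+y)=\|x+y\|$ and put $c=(\overline\omega-1)\varphi(y)$. Condition \eqref{eq-comp} holds, since
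\[
\varphi(\alpha y+\beta Ty)+c\alpha=\varphi(\overline\omega\alpha y+\beta Ty).
\]
The vectors given by Lemma \ref{lem-ext} satisfy $\varphi_i(x+\omega y_i)=\|x+y\|-\omega c/N$. If $f\in X^*$, then $\Real f(y_i)\ge\Real f(y)$ for at least one $i$, because $y$ is the average of the $y_i$. Therefore
\[
M_\omega(x,f)\ge\frac{\|x+y\|-2/N}{1+2/N}+\Real f(y).
\]
Let $N\to\infty$ and use the continuity of both sides in $x$, $y$ and $\omega$. We get $M_\omega(x,f)\ge M_1(x,f)$ for all $x\in X$, $f\in X^*$ and $\omega\in G$. By Corollary \ref{cor-KMM}, $G\subset\Omega(X)$.

Now let $\omega\in\T\setminus G$. As $G$ is compact, there is $r\in(1,2]$ with $|1+r\overline\omega g|\le2$ for all $g\in G$. The functional $\alpha+\beta\tau\mapsto\alpha+r\overline\omega\beta$ has modulus at most $1$ on the generators of $\Sigma$. By \eqref{eq-iso},
\[
\|\Id+\omega T\|\ge1+r>2\ge\|\Id+T\|,
\]
so $\omega\notin\Omega(X)$.
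\end{proof}

\begin{theorem}
Over either scalar field there is a separable Banach space $X$ with the DLD2P for which $-1\notin\Omega(X)$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the closed absolutely convex hull of
\[
1,\qquad\frac\tau2,\qquad\frac{1+2\tau}3,\qquad\frac{1+g\tau}2\quad(g\in\T).
\]
It is closed under multiplication, by \eqref{eq-prod} and the identities
\[
\Bigl(\frac{1+2\tau}3\Bigr)^2=\frac29\cdot\frac{1+\tau}2+\frac23\cdot\frac\tau2,\qquad
\frac{1+2\tau}3\cdot\frac{1+g\tau}2=\frac13\cdot\frac{1+g\tau}2+\frac23\cdot\frac\tau2.
\]
All elements $\alpha+\beta\tau$ of $\Sigma$ satisfy $|\alpha|+|\beta|\le1$, since the generators do.

The tasks of $E_n$ are the pairs $(y,N)$, where $N\ge2$ and $y$ runs through a countable dense subset of $S_{E_n}$. To treat such a task in $E_m$, choose $\varphi\in S_{E_m^*}$ with $\varphi(y)=1$ and put $c=-2$. For all $g\in\T$ we have $|1+g\varphi(Ty)|\le\|\Id+gT\|\le2$, so $|\varphi(Ty)|\le1$. Consequently
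\[
|\varphi(\alpha y+\beta Ty)-2\alpha|=|\beta\varphi(Ty)-\alpha|\le1\qquad(\alpha+\beta\tau\in\Sigma),
\]
which is \eqref{eq-comp}. Lemma \ref{lem-ext} represents $y$ as the average of vectors $y_i$ in the unit ball with
\[
\|y-y_i\|\ge\frac{\varphi_i(y-y_i)}{1+2/N}=\frac{2(N-1)}{N+2}.
\]

Let $S$ be a slice of $B_X$ and $y_0\in S\cap S_X$. There are tasks $(y,N)$ with $y\in S$ arbitrarily close to $y_0$ and $N$ arbitrarily large. Since $B_X\setminus S$ is convex, one of the corresponding $y_i$ lies in $S$. Hence $\sup_{z\in S}\|y_0-z\|=2$, and $X$ has the DLD2P.

Finally, the functional $\alpha+\beta\tau\mapsto(\alpha-5\beta)/3$ has modulus at most $1$ on the generators of $\Sigma$ and takes the value $11/3$ at $1-2\tau$. By \eqref{eq-iso},
\[
\|\Id-2T\|\ge\frac{11}3>3\ge\|\Id+2T\|,
\]
so $-1\notin\Omega(X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR18} J.~Becerra Guerrero, G.~L\'opez-P\'erez and A.~Rueda Zoca, \emph{Diametral diameter two properties in Banach spaces}, J. Convex Anal. \textbf{25} (2018), 817--840.

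\bibitem{BR} J.~Bourgain and H.~P.~Rosenthal, \emph{Martingales valued in certain subspaces of $L^1$}, Israel J. Math. \textbf{37} (1980), 54--75.

\bibitem{Daug} I.~K.~Daugavet, \emph{On a property of completely continuous operators in the space $C$}, Uspekhi Mat. Nauk \textbf{18} (1963), no.~5, 157--158.

\bibitem{Dor} L.~E.~Dor, \emph{On sequences spanning a complex $\ell_1$ space}, Proc. Amer. Math. Soc. \textbf{47} (1975), 515--516.

\bibitem{GGMS} N.~Ghoussoub, G.~Godefroy, B.~Maurey and W.~Schachermayer, \emph{Some topological and geometrical structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{70} (1987), no.~378.

\bibitem{Hamad} S.~Hamad, \emph{Tensor products and the isomorphic theory of Daugavet spaces}, preprint (2026), arXiv:2611.02060.

\bibitem{IvaKad} Y.~Ivakhno and V.~Kadets, \emph{Unconditional sums of spaces with bad projections}, Visn. Khark. Univ., Ser. Mat. Prykl. Mat. Mekh. \textbf{645} (2004), no.~54, 30--35.

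\bibitem{Kad} V.~Kadets, \emph{The diametral strong diameter 2 property of Banach spaces is the same as the Daugavet property}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2579--2582.

\bibitem{KMM} V.~Kadets, M.~Mart\'in and J.~Mer\'i, \emph{Norm equalities for operators on Banach spaces}, Indiana Univ. Math. J. \textbf{56} (2007), 2385--2411.

\bibitem{KSSW} V.~Kadets, R.~Shvidkoy, G.~Sirotkin and D.~Werner, \emph{Banach spaces with the Daugavet property}, Trans. Amer. Math. Soc. \textbf{352} (2000), 855--873.

\bibitem{KW} V.~Kadets and D.~Werner, \emph{A Banach space with the Schur and the Daugavet property}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1765--1773.

\bibitem{Lang} J.~Langemets, \emph{Characterizing the Daugavet property by squares of rank-one operators}, preprint (2026), arXiv:2609.27693.

\bibitem{MPR} M.~Mart\'in, Y.~Perreau and A.~Rueda Zoca, \emph{Diametral notions for elements of the unit ball of a Banach space}, Dissertationes Math. \textbf{594} (2024).

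\bibitem{Ros} H.~P.~Rosenthal, \emph{A characterization of Banach spaces containing $\ell_1$}, Proc. Natl. Acad. Sci. USA \textbf{71} (1974), 2411--2413.

\bibitem{Shvid} R.~V.~Shvydkoy, \emph{Geometric aspects of the Daugavet property}, J. Funct. Anal. \textbf{176} (2000), 198--212.

\end{thebibliography}

\end{document}
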